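\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Mixing rates from an oscillation inequality]{Almost sure rates of mixing\\ from an oscillation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random dynamical systems, hyperbolic product structures, decay of correlations.}

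\begin{abstract}
We give a short proof of the theorems of Alves, Bahsoun and Ruziboev on quenched decay of correlations for random diffeomorphisms with a hyperbolic product structure. It uses no tower, quotient or coupling time. One recursive inequality yields the equivariant measures and the exponential, stretched exponential and polynomial rates. The noise only has to be ergodic, the exponents suffer no loss, and the diameter term of the original estimates disappears. Two clauses of the original statements do not follow from their axioms, as we show by example, and we prove them in corrected form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nonuniformly hyperbolic system, the speed of mixing is governed by the time that orbits take to come back to a good reference set. Young made this precise by a spectral method \cite{Y98} and by coupling \cite{Y99}. For independent compositions of nonuniformly expanding maps, the coupling argument was carried out on random towers in \cite{BBM02,D15,BBR19}. Alves, Bahsoun and Ruziboev \cite{ABR22} extended the theory to random diffeomorphisms. They build a tower over the reference set, collapse its stable leaves, apply those results to the quotient, and transfer the estimates back by approximating the observables.

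There are now other treatments of the expanding part. Cone contraction handles uniformly exponential tails under ergodic noise \cite{ABRV23}. The shortest route we know is the explicit coupling of Korepanov, Kosloff and Melbourne \cite{KKM19}. It was adapted to time-dependent maps by Korepanov and Lepp\"anen \cite{KL21,KL24} for polynomial tails, and by Lepp\"anen and Takahasi \cite{LT26} for stretched exponential ones. There one constructs a coupling time as a random sum of waiting times, and then estimates its tail for each type of decay. For diffeomorphisms, the quotient and the approximation of observables still have to be added.

The aim of this paper is a direct proof. Fix an observable and a final time. Let $A(t)$ be the oscillation of its expected value over all regular measures on unstable leaves that start no later than time $t$. If such a measure starts before $t-\ell$, a fixed fraction of it returns exactly at time $t$ and then agrees, up to sliding along stable leaves, with one reference measure. Hence $A(t-\ell)$ is at most $(1-\kappa)A(t+\ell)$, plus a term for the excursions that jump over $[t,t+\ell]$ and an exponentially small error. One induction solves this inequality, and the three rates come from three choices of $\ell$. The proof takes only Birkhoff's theorem from outside.

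Several ingredients are borrowed. Regular measures are a version of standard pairs \cite{CD09}, and the splitting in Lemma~\ref{le.reg} is that of \cite{Y99,Z04,KKM19}. Contracting an oscillation by means of a common component is Doeblin's argument for Markov chains; with long jumps it resembles H\"older estimates for nonlocal equations \cite{Si06}. The idea of controlling diameters by counting returns is due to Gou\"ezel (see \cite[Appendix~B]{MT14}), and our choice of scales imitates the truncation of Fuk and Nagaev \cite{FN71}.

Let $M$ be a compact Riemannian manifold and $\sigma$ an invertible ergodic transformation of a probability space $(\Omega,P)$. Let $\{f_\omega\}$ be a measurable family of diffeomorphisms of $M$ whose inverses have a common Lipschitz constant $K\ge1$, and put $f^n_\omega=f_{\sigma^{n-1}\omega}\circ\dots\circ f_\omega$. This includes the setting of \cite{ABR22}, where the maps are independent with a compactly supported law. Probability measures $\{\mu_\omega\}$ are \emph{equivariant} if $(f_\omega)_*\mu_\omega=\mu_{\sigma\omega}$ almost surely. Their \emph{correlations} are
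\[
\C_n(\varphi,\psi,\mu_\omega)=\int(\varphi\circ f^n_\omega)\,\psi\,d\mu_\omega-\int\varphi\,d\mu_{\sigma^n\omega}\int\psi\,d\mu_\omega .
\]
We fix $\eta\in(0,1]$ and write $\|\varphi\|$ for the sum of $\sup|\varphi|$ and the $\eta$-H\"older constant of $\varphi$.

\subsection{Hyperbolic product structures}
We list the properties of the structures of \cite{ABR22} that we use. For almost every $\omega$ there are a family of disjoint stable disks and a family of disjoint unstable disks, and each disk of one family meets each disk of the other exactly once. The intersection points form the set $\Lambda_\omega$. A stable or unstable \emph{leaf} is the intersection of one of these disks with $\Lambda_\omega$. An unstable leaf $\gamma$ carries the restriction $\Leb_\gamma$ of the volume of its disk, which is finite and nonzero.

\begin{itemize}
\item[(P$_1$)] \emph{Markov}: there are countably many disjoint sets $\Lambda_{\omega,i}$, each a union of stable leaves, which cover almost all of every unstable leaf $\gamma$. For each $i$ there is an integer $R=R_{\omega,i}\ge1$ such that $f_\omega^R$ maps every $\gamma\cap\Lambda_{\omega,i}$ onto an unstable leaf of $\Lambda_{\sigma^R\omega}$.
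\end{itemize}
Put $R_\omega=R_{\omega,i}$ and $\hat x=f_\omega^{R_{\omega,i}}(x)$ on $\Lambda_{\omega,i}$. The \emph{separation time} is $s(x,y)=1+s(\hat x,\hat y)$ if $x,y$ lie in a common $\Lambda_{\omega,i}$, and $s(x,y)=0$ otherwise. Let $m_\omega$ be normalised volume on a chosen unstable leaf of $\Lambda_\omega$. We assume that $m_\omega$ and the distribution of $R_\omega$ under $m_\omega$ are measurable in $\omega$. The constants $C_0\ge1$, $\beta\in(0,1)$, $\eps_0>0$ and the set $\mathcal A$ below do not depend on $\omega$.
\begin{itemize}
\item[(P$_2$)] \emph{Contraction}: $\dist(f^n_\omega x,f^n_\omega y)\le C_0\beta^n$ for $x,y$ in one stable leaf and $n\ge0$.
\item[(P$_3$)] \emph{Expansion and distortion}: for $x,y$ in one unstable leaf,
\begin{enumerate}
\item $\dist(x,y)\le C_0\beta^{s(x,y)}$;
\item if $x,y\in\Lambda_{\omega,i}$, the Jacobian $J$ of $f_\omega^{R_{\omega,i}}$ along the leaf satisfies\\ $\log(J(x)/J(y))\le C_0\beta^{s(\hat x,\hat y)}$.
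\end{enumerate}
\item[(P$_4$)] \emph{Holonomy}: sliding along stable leaves from $\gamma$ to $\gamma'$ sends $\Leb_\gamma$ to $\varrho\Leb_{\gamma'}$, where $\varrho>0$ and $\log(\varrho(x)/\varrho(y))\le C_0\beta^{s(x,y)}$.
\item[(P$_5$)] \emph{Uniformly summable tails}: $\sum_{j\ge1}m_{\sigma^{-j}\omega}\{R_{\sigma^{-j}\omega}>j\}\le C_0$.
\item[(P$_6$)] \emph{Aperiodicity}: $m_\omega\{R_\omega=p\}\ge\eps_0$ for all $p$ in a finite set $\mathcal A$ with $\gcd\mathcal A=1$.
\end{itemize}
Condition (P$_3$)(1) is the metric form of the expansion hypothesis of \cite{ABR22}: it holds when inverse branches contract unstable disks by the factor $\beta$ and these disks have bounded diameter. Remark~\ref{re.delta} gives the result without it.

\subsection{Statements of results}
Throughout, (P$_1$)--(P$_6$) hold for almost every $\omega$.

\begin{theorem}\label{th.exist}
For almost every $\omega$, the measures $(f^j_{\sigma^{-j}\omega})_*m_{\sigma^{-j}\omega}$ converge weakly as $j\to\infty$. The limits $\mu_\omega$ form a measurable equivariant family, which does not depend on the chosen leaves.
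\end{theorem}

The family in \cite{ABR22} is obtained from Ces\`aro averages of such push-forwards, so after normalisation it is the same family. We say that a random variable $X$ has a \emph{stretched exponential tail} if $P\{X>x\}\le Ce^{-cx^d}$ for some $C,c>0$ and $d\in(0,1]$.

\begin{theorem}\label{th.main}
Let $C,c>0$, and let $n_1:\Omega\to\NN$ have a stretched exponential tail. There are $C',c'>0$ such that the following hold for almost every $\omega$ and all $\varphi,\psi\in C^\eta(M)$.
\begin{enumerate}
\item If almost surely $m_\omega\{R_\omega>n\}\le Ce^{-cn}$ for all $n$, then
\[
|\C_n(\varphi,\psi,\mu_\omega)|\le C'\|\varphi\|\|\psi\|\,e^{-c'n}\qquad(n\ge1).
\]
\item If $a\in(0,1]$ and almost surely $m_\omega\{R_\omega>n\}\le Ce^{-cn^a}$ for $n\ge n_1(\omega)$, then
\[
|\C_n(\varphi,\psi,\mu_\omega)|\le C'\|\varphi\|\|\psi\|\,e^{-c'n^a}\qquad(n\ge n_0(\omega))
\]
for a finite random variable $n_0$. If $a<1$, then $n_0$ has a stretched exponential tail.
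\item If $a>0$, $b\ge0$ and almost surely $m_\omega\{R_\omega>n\}\le C(\log n)^bn^{-1-a}$ for $n\ge n_1(\omega)$, then
\[
|\C_n(\varphi,\psi,\mu_\omega)|\le C_\omega\|\varphi\|\|\psi\|\,(\log n)^bn^{-a}\qquad(n\ge2)
\]
for a random variable $C_\omega$ with a stretched exponential tail.
\end{enumerate}
\end{theorem}

\subsection{Relation to the original statements}
Items (1) and (2) correspond to \cite[Theorem~1.3]{ABR22}, and item (3) to \cite[Theorem~1.4]{ABR22}. The bounds there are maxima of a rate and a diameter term $\delta^\eta$, which we do not need. We also do without independence of the noise and without the averaged tail hypothesis of their Theorem~1.4. In (2) the exponent is $a$ rather than some $a'>0$. In (3) we obtain the order that is optimal for deterministic towers \cite{S02,G04}. This implies their bound $C_\omega n^{-a+\eps}$, after multiplying $C_\omega$ by a constant depending on $\eps$ if $b>0$.

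We depart from the printed statements in two places.
\begin{itemize}
\item[(a)] In \cite{ABR22} the volume on leaves is not normalised, and aperiodicity is phrased with $>0$ in place of $\ge\eps_0$. We use the normalised and uniform hypotheses of \cite{BBR19}, on which the proof in \cite{ABR22} relies. With positivity alone, the axioms do not imply (1); see Example~\ref{ex.aper}.
\item[(b)] In \cite[Theorem~1.3(2)]{ABR22} the rate carries a factor $C_\omega$ that is asserted to have a stretched exponential tail. We do not prove this, and Example~\ref{ex.tail} shows that the axioms do not imply it. Item (2) gives a finite factor $C_\omega$ of order $e^{c'n_0^a}$ and puts the tail estimate on the threshold $n_0$. For $a=1$ we obtain the exponential rate with $n_0$ finite, and a tail estimate for the threshold at every exponent below~$1$.
\end{itemize}
Our subject is the rates. We do not revisit periodic structures or basins, which are treated in \cite[Theorem~1.2]{ABR22}, nor the construction of product structures in the applications given there.

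\section{Measures on unstable leaves}

Fix a typical $\omega$. We write $\Lambda_t,R_t,m_t$ for the objects at $\sigma^t\omega$. For $v,t\in\ZZ$, let $f_{v,t}$ be the map from time $v$ to time $t$; thus $f_{v,t}=f^{t-v}_{\sigma^v\omega}$ if $v\le t$, and $f_{v,t}=f_{t,v}^{-1}$ otherwise. Constants never depend on $\omega$, on the times or on the observables, and $C,c$ may change from line to line.

\subsection{Regular measures}
Put $D=(C_0+1)/(1-\beta)$. A probability measure $h\Leb_\gamma$ on an unstable leaf $\gamma$ is \emph{regular} if $h>0$ and
\[
h(x)\le e^{D\beta^{s(x,y)}}h(y)\qquad(x,y\in\gamma).
\]
It is \emph{very regular} if this holds with $D-1$ in place of $D$. Let $\M_t$ be the set of regular measures on the unstable leaves of $\Lambda_t$. We regard the time $t$ as part of the data of $\lambda\in\M_t$. For a leaf $\gamma\subset\Lambda_t$, let $m_\gamma$ be the image of $m_t$ under the holonomy to $\gamma$. It is regular by (P$_4$).

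\begin{lemma}\label{le.reg}
Let $\lambda\in\M_t$ lie on the leaf $\gamma$, and put $\xi=e^{-3D}/(2D)$.
\begin{enumerate}
\item $e^{-2D}m_\gamma\le\lambda\le e^{2D}m_\gamma$. Hence the distributions of $R_t$ under $\lambda$ and under $m_t$ agree up to the factor $e^{2D}$.
\item The image of $\lambda(\,\cdot\mid\Lambda_{t,i})$ under the return map is very regular.
\item If $\lambda$ is very regular, then $\lambda=\xi m_\gamma+(1-\xi)\lambda'$ with $\lambda'\in\M_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ and $g$ be the densities of $\lambda$ and $m_\gamma$. Both lie within a factor $e^D$ of $1/\Leb_\gamma(\gamma)$, and $R_t$ is constant on stable leaves. This gives (1). In (2) the new density at $\hat x$ is proportional to $h(x)/J(x)$, so it satisfies the regularity condition with constant $\beta D+C_0=D-1$. For (3), write $d=\beta^{s(x,y)}\le1$. Then
\begin{align*}
e^{Dd}h(y)-h(x)&\ge(e^{Dd}-e^{(D-1)d})h(y)\ge d\,h(y),\\
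e^{Dd}g(y)-g(x)&\le(e^{Dd}-e^{-Dd})g(y)\le2De^{3D}d\,h(y).
\end{align*}
So $h-\xi g$, which is positive by (1), satisfies the regularity condition.
\end{proof}

\subsection{Return times}
Let $\lambda\in\M_v$ and $t\ge v$. Almost every point has an infinite sequence of \emph{returns}: the times $v$, $v+R_v$, and so on, given by iterating the return map. Let $T_t$ be the first return that is $\ge t$. Let $\Z_t$ be the partition of the leaf according to the elements $\Lambda_{\cdot,i}$ visited at the returns before time $t$. On $Z\in\Z_t$ the time $T_t$ has a constant value $T$. By Lemma~\ref{le.reg}(2),
\[
\lambda_Z=(f_{v,T})_*\lambda(\,\cdot\mid Z)\in\M_T,
\]
and $\lambda_Z$ is very regular if $t>v$. Thus, conditionally on the past, the orbit starts afresh from a regular measure at each return. Put
\[
q_t(k)=e^{2D}\sum_{j\ge1}m_{t-j}\{R_{t-j}>j+k\}\qquad(k\ge0).
\]

\begin{lemma}\label{le.ret}
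There are $L\ge1$ and $\kappa_0\in(0,1)$ such that, for all $\lambda\in\M_v$,
\begin{enumerate}
\item $\lambda\{T_t>t+k\}\le q_t(k)$ if $t\ge v$;
\item $\lambda\{T_t=t\}\ge\kappa_0$ if $t\ge v+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sum over the last return $t-j$ before $t$ and use Lemma~\ref{le.reg}(1).

For (2), note that every regular measure gives mass at least $\eps_1=e^{-2D}\eps_0$ to each return time in $\mathcal A$. Fix $p\in\mathcal A$ and $t\in\ZZ$, and let
\[
\alpha_j=\sup_{\lambda\in\M_{t-j}}\lambda\{R_{t-j}>j+p\}\qquad(j\ge1).
\]
Then $\alpha_j\le1-\eps_1$, and $\sum_j\alpha_j\le e^{2D}C_0$ by (P$_5$). We claim that, for $\lambda\in\M_{t-j}$ and $j\ge0$,
\[
\lambda\{T_t\le t+p\}\ge\prod_{i=1}^j(1-\alpha_i).
\]
This is trivial for $j=0$. For $j\ge1$, the next return is at most $t+p$ with probability at least $1-\alpha_j$. Either it lies in $[t,t+p]$, or it equals $t-j'$ with $1\le j'<j$ and induction applies. This proves the claim. Since $1-\alpha\ge e^{-\alpha/(1-\alpha)}$, the product is at least $c_1=\exp(-e^{2D}C_0/\eps_1)$.

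Choose $L>p$ so that every integer in $[L-p,L]$ is a sum of elements of $\mathcal A$. Such a sum has at most $L$ terms. Hence, given $T_t\le t+p$, there is a return at $t+L$ with probability at least $\eps_1^L$. Take $\kappa_0=c_1\eps_1^L$.
\end{proof}

We now fix the constants
\[
\kappa=\kappa_0\min\{\xi,(1-\beta^\eta)/2\},\qquad\rho=1-\kappa/2,\qquad\theta=\kappa/(10K).
\]
Note that $\rho\ge\max\{1/2,\beta^\eta\}$.

\subsection{Equivariant measures}
Let $\ell\ge2L$ be an integer. For a nondecreasing function $F:\ZZ\to[0,1]$, put
\[
E_t(F)=\sup_{v\le t}\ \sup_{\lambda\in\M_v}\int_{\{T_t>t+\ell\}}F(T_t)\,d\lambda .
\]
The whole proof turns on the inequality
\begin{equation}\label{eq.rec}
F(t-\ell)\le(1-\kappa)F(t+\ell)+2E_t(F)+\zeta ,
\end{equation}
where $\zeta\ge0$ is an error term.

Fix $n\in\ZZ$ and $\varphi$ with $\|\varphi\|\le1/2$. For $\lambda\in\M_v$ let $I(\lambda)=\int\varphi\circ f_{v,n}\,d\lambda$. Let $U(t)$ and $V(t)$ be the supremum and the infimum of $I$ on $\bigcup_{v\le t}\M_v$. The oscillation $A=U-V$ is nondecreasing, with values in $[0,1]$.

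\begin{lemma}\label{le.osc}
For $t\le n$, the function $A$ satisfies \eqref{eq.rec} with $\zeta=C_0\beta^{\eta(n-t)}$.
\end{lemma}

\begin{proof}
Let $\lambda\in\M_v$ with $v\le t-\ell$. Since $f_{v,n}=f_{T,n}\circ f_{v,T}$ for every $T$, we have
\[
I(\lambda)=\sum_{Z\in\Z_t}\lambda(Z)I(\lambda_Z).
\]
By (P$_2$), $|I(m_\gamma)-I(m_t)|\le\zeta/2$ for every unstable leaf $\gamma\subset\Lambda_t$. Write $U=U(t+\ell)$, and let $T$ be the value of $T_t$ on $Z$. Using Lemma~\ref{le.reg}(3) in the first case, we get
\[
I(\lambda_Z)-U\le
\begin{cases}
-\xi\,(U-I(m_t))+\zeta/2&\text{if }T=t,\\
0&\text{if }t<T\le t+\ell,\\
A(T)&\text{if }T>t+\ell.
\end{cases}
\]
The first case has probability at least $\kappa_0$, and $U\ge I(m_t)$. Averaging over $Z$ and taking the supremum over $\lambda$ gives
\[
U(t-\ell)\le(1-\kappa)U(t+\ell)+\kappa I(m_t)+E_t(A)+\zeta/2 .
\]
Add to this the same inequality for $-\varphi$.
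\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.exist}]
By (P$_5$), $q_0(\ell)\to0$ almost surely as $\ell\to\infty$. Given a rational $\eps>0$, choose $\ell\ge2L$ with $P\{q_0(\ell)<\eps\}>0$. By ergodicity, almost surely $q_t(\ell)<\eps$ along a sequence $t\to-\infty$. Since $E_t(A)\le q_t(\ell)$, Lemma~\ref{le.osc} gives $A(-\infty)\le(1-\kappa)A(-\infty)+2\eps$. Hence $A(-\infty)=0$ for all $n$ and $\varphi$.

So $I(\lambda)$, for $\lambda\in\M_v$, has a limit as $v\to-\infty$ that does not depend on the choice of $\lambda$. H\"older functions are dense in $C(M)$, so $(f_{v,n})_*m_v$ converges weakly to a probability measure $\mu_{\sigma^n\omega}$. Measurability and equivariance pass to the limit.
\end{proof}

Letting $v\to-\infty$ in $|I(\lambda)-I(m_v)|\le A(t)$, we also obtain
\begin{equation}\label{eq.equil}
\Big|I(\lambda)-\int\varphi\,d\mu_{\sigma^n\omega}\Big|\le A(t)\qquad(\lambda\in\M_t).
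\end{equation}

\subsection{Convergence to equilibrium}
Given $\ell\ge2L$ and $\eps\ge0$, call a time $t$ \emph{good} if
\[
q_t(i\ell)\le\max\{\theta^i,\eps\}\qquad\text{for all }i\ge1 .
\]

\begin{lemma}\label{le.solve}
Let $t_1<\dots<t_J$ be good times with gaps at least $2\ell$. Let $F:\ZZ\to[0,1]$ be nondecreasing and satisfy \eqref{eq.rec} at each $t_j$. Then, for $v\le t_1$ and $\lambda\in\M_v$,
\[
\int\min\big\{1,\,K^{(T_{t_1}-t_1)/\ell}F(T_{t_1})\big\}\,d\lambda\le C(\rho^J+\eps+\zeta).
\]
\end{lemma}

\begin{proof}
Put $F_j=F(t_j-\ell)$ for $j\le J$, and $F_j=1$ for $j>J$. Let $X_j$ be the least $i\ge0$ with $T_{t_j}\le t_j+(i+1)\ell$. Because of the gaps, $F(t_j+\ell)\le F_{j+1}$, and $F(T_{t_j})\le F_{j+1+i}$ on $\{X_j=i\}$.

Consider any regular measure that starts no later than $t_j$. By Lemma~\ref{le.ret}(1), the event $X_j\ge i$ has probability at most $\max\{\theta^i,\eps\}$. So, after discarding an event of probability at most $\eps$, the event $X_j=i$ has probability at most $\theta^i$ for every $i\ge0$. Therefore \eqref{eq.rec} gives
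\[
F_j\le(1-\kappa)F_{j+1}+2\sum_{i\ge1}\theta^iF_{j+1+i}+2\eps+\zeta\qquad(j\le J).
\]
We claim that $F_j\le\rho^{J+1-j}+w$, where $w=2(2\eps+\zeta)/\kappa$. This is clear for $j>J$. Since $\theta/\rho\le\kappa/5$, we have $1-\kappa+2\sum_{i\ge1}(\theta/\rho)^i\le\rho$. Downward induction on $j$ then gives
\[
F_j\le\rho\cdot\rho^{J-j}+\rho w+\kappa w/2=\rho^{J+1-j}+w,
\]
as claimed. Finally, splitting according to $X_1$ in the same way, the integral in the statement is at most
\[
\eps+\sum_{i\ge0}\theta^iK^{i+1}F_{2+i}\le\eps+K(\rho^{J-1}+w)\sum_{i\ge0}(K\theta/\rho)^i ,
\]
and $K\theta/\rho\le1/5$.
\end{proof}

\subsection{Decay of correlations}
The second observable will be almost constant on the elements of $\Z_k$, provided that there are many returns before time $k$. The same inequality shows that there are. Fix $k$ and $\ell\ge2L$, and let
\[
B(t)=\sup_{v\le t}\ \sup_{\lambda\in\M_v}\int\beta^{\eta S/\ell}\,d\lambda ,
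\]
where $S$ is the number of returns in $(v,k]$. Then $B$ is nondecreasing, with values in $[0,1]$.

\begin{lemma}\label{le.count}
For $t\le k$, the function $B$ satisfies \eqref{eq.rec} with $\zeta=0$.
\end{lemma}

\begin{proof}
Let $\lambda\in\M_v$ with $v\le t-\ell$, and let $S'\le\ell$ be the number of returns in $(t-\ell,t]$. Lemma~\ref{le.ret}(2) gives $\int S'd\lambda\ge\kappa_0\ell/2$. By convexity $\beta^{\eta S'/\ell}\le1-(1-\beta^\eta)S'/\ell$, so $\int\beta^{\eta S'/\ell}d\lambda\le1-\kappa$. Now $S'$ is constant on the elements of $\Z_t$, and $S$ is at least $S'$ plus the number of returns in $(T_t,k]$. Conditioning on $\Z_t$, we get
\[
\int\beta^{\eta S/\ell}\,d\lambda\le\int\beta^{\eta S'/\ell}B(T_t)\,d\lambda\le(1-\kappa)B(t+\ell)+E_t(B).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr.corr}
Let $n\ge4$, $k=[n/4]$, $\ell\ge2L$ and $\eps\ge0$. Suppose that at least half of the integers in each of $[0,k)$ and $[k,2k)$ are good, and let $t_*$ be the first good time $\ge0$. Then
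\[
|\C_n(\varphi,\psi,\mu_\omega)|\le CK^{t_*}\|\varphi\|\|\psi\|\,\big(\rho^{k/(4\ell)}+\eps\big).
\]
\end{proposition}

\begin{proof}
Assume $\|\varphi\|=\|\psi\|=1/2$ and put $\bar\varphi=\varphi-\int\varphi\,d\mu_{\sigma^n\omega}$. By Theorem~\ref{th.exist}, the correlation is the limit of $\int(\psi\circ f_{v,0})(\bar\varphi\circ f_{v,n})\,dm_v$ as $v\to-\infty$. Take $v\le-k$. On each $Z\in\Z_k$, replace $\psi\circ f_{v,0}$ by one of its values and apply \eqref{eq.equil} to $(m_v)_Z$. This bounds the absolute value of the integral by
\begin{equation}\label{eq.two}
\int A(T_k)\,dm_v+\sum_{Z\in\Z_k}m_v(Z)\,\diam(f_{v,0}Z)^\eta .
\end{equation}
In each of the two intervals, choose greedily from the left $J\ge k/(4\ell)$ good times with gaps at least $2\ell$.

For the first term use the times in $[k,2k)$. By Lemma~\ref{le.osc}, $A$ satisfies \eqref{eq.rec} at these times with $\zeta=C_0\beta^{\eta k}\le C_0\rho^k$. Since $T_k\le T_{t_1}$, Lemma~\ref{le.solve} bounds this term by $C(\rho^{k/(4\ell)}+\eps)$.

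For the second term use the times in $[0,k)$, the first of which is $t_*$. Let $T=T_{t_*}$ and let $S$ be the number of returns in $(T,k]$. Both are constant on $Z\in\Z_k$. The set $f_{v,T}Z$ lies in one unstable leaf, and its points have separation time at least $S$. By (P$_3$)(1), $\diam(f_{v,0}Z)\le K^TC_0\beta^S$. Since $M$ is bounded,
\[
\diam(f_{v,0}Z)^\eta\le C\min\{1,K^T\beta^{\eta S}\}\le C\min\{1,K^{T/\ell}\beta^{\eta S/\ell}\}.
\]
Conditioning on $\Z_{t_*}$, we see that the second term is at most
\[
CK^{t_*}\int\min\big\{1,K^{(T-t_*)/\ell}B(T)\big\}\,dm_v .
\]
Lemmas~\ref{le.count} and~\ref{le.solve} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
In case (1), put $a=1$ and $n_1=1$. Let $N(\omega)$ be the least $N\ge1$ such that $n_1(\sigma^{-j}\omega)\le N+j$ for all $j\ge1$. For integers $x\ge1$ we have $P\{N>x\}\le\sum_{j\ge1}P\{n_1>x+j\}$, so $N$ has a stretched exponential tail. Summing the assumed tail bound gives $C_1\ge1$ such that
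\[
q_t(x)\le C_1e^{-\Phi(x)}\qquad\text{for all integers }x\ge N(\sigma^t\omega).
\]
Here $\Phi(x)=cx^a/2$ in cases (1) and (2), and $\Phi(x)=a\log(x+x_0)-b\log\log(x+x_0)$ in case (3). For $x_0$ large, $\Phi$ is in all cases nonnegative, increasing and concave on $[0,\infty)$. In particular $\Phi(x)/x$ is nonincreasing.

Fix $H\ge\max\{\log(C_1/\theta),2L\Phi(1)\}$ and put $c_0=\log(1/\rho)/(64H)$. For $n\ge\max\{4,1/c_0\}$, choose
\[
r=c_0n,\qquad\ell=\ell_n=\lceil Hr/\Phi(r)\rceil,\qquad\eps=C_1e^{-\Phi(r)} .
\]
Then $2L\le\ell\le2Hr/\Phi(r)$. Since $k=[n/4]\ge n/8$, we get $\rho^{k/(4\ell)}\le e^{-\Phi(r)}$.

Every $t$ with $N(\sigma^t\omega)\le\ell$ is good. Indeed, if $i\ell>r$ then $q_t(i\ell)\le\eps$. If $i\ell\le r$ then $\Phi(i\ell)\ge i\ell\,\Phi(r)/r\ge iH$, so $q_t(i\ell)\le\theta^i$. Proposition~\ref{pr.corr} therefore gives
\begin{equation}\label{eq.final}
|\C_n(\varphi,\psi,\mu_\omega)|\le CK^{t_*}\|\varphi\|\|\psi\|\,e^{-\Phi(c_0n)}
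\end{equation}
whenever $N(\sigma^t\omega)\le\ell_n$ for at least half of the $t$ in each of $[0,k)$ and $[k,2k)$. In every case $e^{-\Phi(c_0n)}$ is at most a constant times the required rate. It remains to check the condition on $N$. Smaller values of $n$ are covered by the trivial bound $|\C_n|\le2\|\varphi\|\|\psi\|$.

\emph{Case} (1). Here $N=1$, so the condition always holds and $t_*=0$.

\emph{Case} (2) \emph{with $a<1$, and case} (3). Here $\ell_n$ grows at least like a positive power of $n$. Let $n_0(\omega)$ be the least integer $\ge\max\{4,1/c_0\}$ such that $N(\sigma^t\omega)\le\ell_n$ whenever $n\ge n_0$ and $0\le t\le n$. For large integers $x$,
\[
P\{n_0>x\}\le\sum_{n\ge x}(n+1)P\{N>\ell_n\},
\]
so $n_0$ has a stretched exponential tail. For $n\ge n_0$, \eqref{eq.final} holds with $t_*=0$. In case (3), take $C_\omega=Cn_0(\omega)^a$.

\emph{Case} (2) \emph{with $a=1$}. Here $\ell$ does not depend on $n$, and we take $H$ so large that $P\{N\le\ell\}>1/2$. By Birkhoff's theorem, almost surely the condition holds for all large $n$. Also $t_*$ is at most the first $t\ge0$ with $N(\sigma^t\omega)\le\ell$, which does not depend on $n$. So the factor $K^{t_*}$ is absorbed by halving $c'$ and enlarging $n_0(\omega)$.
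\end{proof}

\begin{remark}\label{re.delta}
Condition (P$_3$)(1) and Lemma~\ref{le.count} were used only for the second term of \eqref{eq.two}. The points of $f_{v,0}Z$ share their itinerary from time $-k$ to time $k-1$. So this term is always at most $\delta_{\omega,k}^\eta$, where $\delta_{\omega,k}$, as in \cite{ABR22}, is the supremum of the diameters of such cylinders in the fibre $\omega$. Hence Theorem~\ref{th.main} holds without (P$_3$)(1) if $\|\varphi\|\|\psi\|\,\delta^\eta_{\omega,[n/4]}$ is added to each bound. The statements in \cite{ABR22} place this term in the fibre $\sigma^{[n/4]}\omega$, but the proof given there produces it in the fibres $\omega$ and $\sigma^n\omega$.
\end{remark}

\section{Two examples}

This section explains points (a) and (b) of the introduction. The examples are symbolic rather than smooth. They show that the two clauses are not consequences of the metric and measure-theoretic axioms, which are all that the abstract arguments here and in \cite{ABR22} use.

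Consider $(\ZZ/2\ZZ)\times\NN^\ZZ$, with the Bernoulli measure that gives the letter $i\ge1$ weight $2^{-i}$. The distance from $(z,x)$ to $(z',x')$ is $1$ if $z\ne z'$, and $2^{-\min\{|j|\,:\,x_j\ne x'_j\}}$ otherwise. Let $\omega_j\ge0$ be independent and identically distributed integers, not almost surely zero. With $\tau$ the left shift, put
\[
f_\omega(z,x)=(z+\mathbf 1_{\{x_0\le\omega_0\}},\,\tau x).
\]
Let $\Lambda=\{z=0\}$. Stable leaves fix $(x_j)_{j\ge0}$. Unstable leaves fix $(x_j)_{j<0}$ and carry the Bernoulli measure in place of volume. Let $R_\omega$ be the first return time to $\Lambda$, and partition $\Lambda$ by the words $x_0\dots x_{R_\omega-1}$. Branches have constant Jacobian and holonomies preserve measure, so (P$_1$)--(P$_4$) hold with $\beta=1/2$. In every fibre $\delta_{\omega,k}\le2^{-k}$. Moreover
\[
m_\omega\{R_\omega=1\}=2^{-\omega_0},\qquad m_\omega\{R_\omega>n\}=(1-2^{-\omega_0})\,2^{-(\omega_1+\dots+\omega_{n-1})}\quad(n\ge1).
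\]
The sum in (P$_5$) telescopes and is at most $1$.

At time $j$ the coordinate $z$ flips with probability $1-2^{-\omega_j}$, independently of the other times. Hence $\mu_\omega$ is the product of the uniform measure and the Bernoulli measure, and for $\varphi=\psi=(-1)^z$,
\[
\C_n(\varphi,\psi,\mu_\omega)=\prod_{j=0}^{n-1}(2^{1-\omega_j}-1).
\]

\begin{example}\label{ex.aper}
Let the $\omega_j$ be unbounded and at least $1$. Then $m_\omega\{R_\omega>n\}\le2^{1-n}$ and $m_\omega\{R_\omega=1\}>0$ for every $\omega$. Yet the essential supremum of $|\C_n|$ is $1$ for every $n$. So uniform decay fails if (P$_6$) is weakened to positivity.
\end{example}

\begin{example}\label{ex.tail}
Let the $\omega_j$ be uniform on $\{0,1\}$. Then (P$_6$) holds. By Hoeffding's inequality, $m_\omega\{R_\omega>n\}\le2^{-(n-1)/4}$ for $n\ge n_1(\omega)$, where $n_1$ has an exponential tail. Yet $\C_n=1$ with probability $2^{-n}$. Suppose that
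\[
|\C_n|\le C\max\{C_\omega e^{-c'n^{a'}},\,2^{-\eta[n/4]}\}
\]
for some $C,c',a'>0$. Then $P\{C_\omega\ge e^{c'n^{a'}}/C\}\ge2^{-n}$ for all large $n$, so $C_\omega$ cannot have a stretched exponential tail.
\end{example}

\end{document}
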